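# One holomorphic curve: equivariant Gromov–Witten invariants and Samelson products of ruled surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buşe computed the equivariant Gromov–Witten invariants of the circle actions on $\Sigma_g\times S^2$ and used them to detect higher Samelson products in symplectomorphism groups. We obtain both results from one linear equation, $\bar\partial s=\beta$. The invariant becomes the count of a single regular curve. The Samelson product is constructed explicitly, in all genera at once and with no lower bound on the area of the base in terms of the genus. The proofs use no obstruction bundles and no inflation.

## 1. Results

### Notation

Let $\Sigma$ be a closed Riemann surface of genus $g$. Put
$$M=\Sigma\times S^2,\qquad A=[\Sigma\times \mathrm{pt}],\qquad F=[\mathrm{pt}\times S^2].$$
Let $\omega_\lambda$ be the product symplectic form with $\omega_\lambda(A)=\lambda$ and $\omega_\lambda(F)=1$. Here $\lambda>0$, and $\lambda\ge1$ if $g=0$. Put $G_\lambda=\mathrm{Symp}(M,\omega_\lambda)\cap\mathrm{Diff}_0(M)$. For $\lambda<\mu$ there are natural maps $BG_\lambda\to BG_\mu$ [M], recalled in §3.1.

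Fix an integer $k\ge1$ and set
$$n=2k+g-1.$$
Let $L\to\Sigma$ be a holomorphic line bundle of degree $-2k$. After tensoring with a line bundle of degree $k$, the bundle $L\oplus\mathcal O$ is smoothly trivial. A trivialization identifies its bundle of lines $\mathbb P(L\oplus\mathcal O)$ with $M$. Let $J_0$ be the resulting complex structure on $M$. The circle $H_k=S^1$ acts by $t[s:f]=[ts:f]$.

For $\lambda>k$ we identify $\omega_\lambda$, as in [B1], with an invariant form taming $J_0$. The action is then Hamiltonian. The diagonal action gives symplectic fibrations
$$Q_p=(S^{2p+1}\times M)/S^1\longrightarrow\mathbb{CP}^p.$$
Let $N_p$ be the parametric Gromov–Witten invariant counting unmarked stable maps of genus $g$ and class $A-kF$ in the fibres of $Q_p$. By definition,
$$EGW_{g,0}(M,\omega_\lambda;H_k;A-kF)=\sum_p N_p\,u^p\in H^*(BS^1;\mathbb Q)=\mathbb Q[u].$$
We use only the basic properties of these invariants [LO]:

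- $N_p=0$ unless the expected dimension is zero.
- $N_p$ is independent of the tame fibrewise almost complex structure.
- If all the stable maps are embedded curves that are regular in the family, then $N_p$ is their signed count.

Next let $T\subset(S^2)^n$ be the fat wedge, the set of points with at least one coordinate at the base point. Let $a:S^{2n-1}\to T$ attach the top cell. For $\gamma\in\pi_1G=\pi_2BG$, the *Whitehead product of order $n$* is the set of classes $[\phi\circ a]$, where $\phi:T\to BG$ restricts to $\gamma$ on each axis [P1]. Viewed in $\pi_{2n-2}G=\pi_{2n-1}BG$, this set is the *Samelson product* $S^{(n)}(\gamma)$. For $n=2$ it is the usual product $[\gamma,\gamma]$, up to sign.

### Statements

**Theorem A.** *For all $g\ge0$, $k\ge1$ and $\lambda>k$,*
$$EGW_{g,0}(M,\omega_\lambda;H_k;A-kF)=u^{2k+g-1}.$$

**Theorem B.** *Suppose $n=2k+g-1\ge2$ and $k-1<\lambda\le k$. There are elements $\gamma\in\pi_1G_\lambda$ and $w\in\pi_{2n-2}G_\lambda$, both of infinite order, such that*
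$$n!\,w\in S^{(n)}(\gamma).$$
*For every $\mu>k$, the image of $w$ in $\pi_{2n-2}G_\mu$ is zero, and the image of $\gamma$ is, up to sign, the class of the action $H_k$.*

Section 5 adds the complements that are special to genus zero.

### Previous work

Theorem A is Buşe's theorem [B1, Theorem 1.1], stated there up to sign. That proof uses the non-regular structure $J_0$, whose moduli space is all of $\mathbb{CP}^n$. It identifies the virtual class with the Euler class of an obstruction bundle and then computes this bundle.

The application [B1, Proposition 1.2] has three parts.

- Part (i) is the case $g=k=\lambda=1$ of Theorem B.
- Part (ii) is the case $g=0$, together with Corollary C(a) below. Buşe's $k$ is our $k-1$ in this part.
- Part (iii) gives, for $g\ge2$ and $\lambda=k>\lfloor g/2\rfloor$, a nonzero product of some order between $g$ and $n$. Theorem B gives order $n$.

In [B1] these cases are proved separately and by contradiction. The arguments use towers of fibrations, a fibre sum formula, and McDuff's stability theorems [M], which rest on symplectic inflation. Later, by negative inflation, Buşe [B3] obtained Samelson products in the degree $2n-2$ of Theorem B for $k>\lfloor g/2\rfloor$. In genus zero, the rational homotopy theory of $G_\lambda$ is due to Abreu–McDuff [AM] and Abreu–Granja–Kitchloo [AGK].

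### What is new

We replace the split bundle $L\oplus\mathcal O$ by the vector space $W\cong\mathbb C^n$ of all extensions of $\mathcal O$ by $L$. This gives a perturbation of $J_0$ with exactly one curve, which proves Theorem A. It also gives a map $\mathbb P(W)\to BG_\lambda$. The class $\gamma$ is the restriction of this map to a line, and $w$ is its composite with the Hopf map.

The contribution is this direct proof. It uses no result of [B1] and none of the stability theorems. To my knowledge, Theorem B is itself new for $1\le k\le\lfloor g/2\rfloor$.

Several ideas are borrowed. Detecting a sphere of symplectic forms by a curve in a filling ball is due to Kronheimer [K], and was developed in [M, B2]. Lemma 3 is an elementary case of the relative invariants of [B2]. Group actions on deformation spaces of Hirzebruch surfaces are used in [AGK]. The relation between Hopf maps and Whitehead products is Porter's [P2].

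We use freely the standard facts about holomorphic curves: positivity of intersections, Gromov compactness, the Sard–Smale argument and orientations [W].

## 2. Proof of Theorem A

Call an almost complex structure on the oriented manifold $M$ *fibred* if it induces the given orientation and all the oriented spheres $\mathrm{pt}\times S^2$ are holomorphic. For such a structure, positivity of intersections with these fibres gives the following.

> $(*)$ A stable map in class $A-mF$ has exactly one component not contained in a fibre. This component meets each fibre once, transversally. It is therefore an embedded section, in a class $A-lF$ with $l\ge m$. If $l=m$ and the map is unmarked of genus $g$, there are no other components.

For the last assertion, the section already has genus $g$. Any other components would form trees of constant spheres, which are unstable.

Since $\deg L<0$, the operator $\bar\partial:\Omega^0(L)\to\Omega^{0,1}(L)$ is injective. By Riemann–Roch its cokernel has complex dimension $n$. Choose a complex complement $W$ to its image, and a Hermitian norm on $W$. Then
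$$\Omega^0(L)\oplus W\longrightarrow\Omega^{0,1}(L),\qquad (s,\beta)\longmapsto\bar\partial s-\beta \tag{1}$$
is a complex linear isomorphism.

For $\beta\in W$, give $L\oplus\mathcal O$ the holomorphic structure
$$\bar\partial_\beta(s,f)=(\bar\partial s-f\beta,\ \bar\partial f).$$
Let $J_\beta$ be the induced complex structure on $M=\mathbb P(L\oplus\mathcal O)$. It is fibred, and the formula shows that
$$t_*J_\beta=J_{t\beta}\qquad(t\in H_k). \tag{2}$$

**Lemma 1.** *In the family $(J_\beta)_{\beta\in W}$, the only holomorphic section in a class $A-lF$ with $l\ge k$ is the zero section $[0:1]$ at $\beta=0$. It has class $A-kF$, is regular in the family, and has sign $+1$.*

*Proof.* The section at infinity $\mathbb P(L\oplus0)$ is holomorphic for every $\beta$ and has class $A+kF$. A holomorphic section in class $A-lF$ with $l\ge k$ is a different curve, and their intersection number is $k-l\le0$. Hence $l=k$ and the two curves are disjoint.

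The section is therefore a graph $[s:1]$ with $s\in\Omega^0(L)$. Such a graph is $J_\beta$-holomorphic exactly when
$$\bar\partial s=\beta.$$
By (1), the only solution is $(s,\beta)=(0,0)$.

Deformations of an embedded curve, with the complex structure of the domain free to vary, are governed by its normal Cauchy–Riemann operator. Here that operator, including the parameter $\beta$, is (1) itself. It is a complex linear isomorphism, so the solution is regular and positive. ∎

*Proof of Theorem A.* We have $c_1(A-kF)=2-2g-2k$. The expected dimension for $Q_p$ is therefore
$$2p+2(g-1)+2c_1(A-kF)=2(p-n),$$
so $N_p=0$ for $p\ne n$.

For $p=n$, regard $S^{2n+1}$ as the unit sphere of $\mathbb C\oplus W$. On the copy of $M$ over $(z,\beta)$ put the structure $J_{\varepsilon\beta}$. By (2) this descends to a fibrewise complex structure on $Q_n$. It is tame for small $\varepsilon>0$, because $J_0$ is tame.

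By Lemma 1 and $(*)$ there is exactly one stable map to count: the zero section over the point $[1:0]\in\mathbb P(\mathbb C\oplus W)$. On the slice $z>0$, the vector $\beta$ is an oriented local coordinate at this point. By Lemma 1 the curve is regular and positive. Thus $N_n=1$. ∎

## 3. Preparations for Theorem B

### 3.1. A model for $BG_\lambda$

Write $X_{hG}=EG\times_GX$ for the homotopy quotient. Let $\mathcal J$ be the space of fibred almost complex structures. Let $D\subset\mathrm{Diff}_0=\mathrm{Diff}_0(M)$ be the subgroup that takes fibres to fibres.

Let $\mathcal S_\lambda=\mathrm{Diff}_0/G_\lambda$ be the space of forms isotopic to $\omega_\lambda$. Let $\mathcal A_\lambda$ be the space of almost complex structures tamed by some form in $\mathcal S_\lambda$. We use three foundational facts from [M, §2.1], none of which involves inflation.

1. The space of taming pairs projects by equivariant homotopy equivalences to $\mathcal S_\lambda$ and to $\mathcal A_\lambda$.
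2. For each $J\in\mathcal A_\lambda$, the $J$-spheres in class $F$ foliate $M$. This defines a continuous equivariant map from $\mathcal A_\lambda$ to the space $\mathrm{Diff}_0/D$ of foliations isotopic to the product foliation.
3. $\mathcal A_\lambda\subset\mathcal A_\mu$ for $\lambda<\mu$. (One adds to the taming form the pullback of an area form on the leaf space.)

In fact 1 we need only that the projections are equivariant maps and homotopy equivalences of the underlying spaces. It gives $BG_\lambda\simeq(\mathcal A_\lambda)_{h\mathrm{Diff}_0}$. The inclusions in fact 3 then define the maps $BG_\lambda\to BG_\mu$.

Put $U_\lambda=\mathcal A_\lambda\cap\mathcal J$. Fact 2 gives $\mathcal A_\lambda=\mathrm{Diff}_0\times_DU_\lambda$. Hence
$$BG_\lambda\simeq(U_\lambda)_{hD}, \tag{3}$$
compatibly with increasing $\lambda$. In particular there is a natural map $BG_\lambda\to BD$.

### 3.2. Kähler forms

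**Lemma 2.** *Let $E$ be a holomorphic structure on $\Sigma\times\mathbb C^2$, and let $J$ be the complex structure of $\mathbb P(E)=M$. If $J$ has no holomorphic section in a class $A-lF$ with $l\ge\lambda$, then $J\in U_\lambda$.*

*Proof.* Let $A-l_0F$ be the class of a section of least self-intersection. For rational $r$, the class $A+rF$ is ample exactly when $r>\max(0,l_0)$ [H, V.2.20–2.21]. The class $[\omega_\lambda]$ is dual to $A+\lambda F$. By convexity of the Kähler cone, it contains a Kähler form for $J$.

It remains to show that this form is isotopic to $\omega_\lambda$. Write $\bar\partial_E=\bar\partial+\alpha$, and let $E_t$ be defined by $\bar\partial+t\alpha$ for $t\in\mathbb C$. Sections in class $A-lF$ correspond to line subbundles of degree $l$. So the hypothesis fails for $E_t$ exactly when $\mathrm{Hom}(N,E_t)\ne0$ for some $N\in\mathrm{Pic}^{\lceil\lambda\rceil}(\Sigma)$.

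By semicontinuity and the proper mapping theorem, these $t$ form a closed analytic subset of $\mathbb C$. It contains neither $0$ nor $1$. It is thus discrete, and some path from $0$ to $1$ avoids it.

Along this path each $\mathbb P(E_t)$ has a taming symplectic form in the class $[\omega_\lambda]$. Taming is an open condition, and cohomologous symplectic forms taming the same structure are isotopic by Moser's theorem. The isotopy class is therefore constant along the path. At $t=0$ it is that of $\omega_\lambda$. ∎

### 3.3. A linking number

Let $U\subset\mathcal J$ be the $D$-invariant set of structures with no holomorphic section in any class $A-lF$ with $l\ge k$. It contains the product complex structure $J_\times$. Holomorphic curves have positive area, so
$$U_\lambda\subset U\qquad\text{for }\lambda\le k. \tag{4}$$
Identify $\beta\in W$ with $J_\beta\in\mathcal J$. By Lemma 1, the unit sphere $S\subset W$ lies in $U$.

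**Lemma 3.** *The space $U$ is path connected, and $[S]\in\pi_{2n-1}(U)$ has infinite order.*

*Proof.* Let $V\subset TM$ be the tangent bundle along the fibres. At each point, a fibred structure is a block triangular matrix. It consists of complex structures on the oriented planes $V$ and $TM/V$, and an antilinear map $TM/V\to V$. These choices form contractible spaces, so $\mathcal J$ is contractible.

The triangular form also shows that any compact subset of $\mathcal J$ is tamed by $\omega_\mu$ for large $\mu$. Thus Gromov compactness applies, and only finitely many $l\ge k$ occur in a compact family. By $(*)$, a limit of sections in class $A-lF$ is either a section in that class or contains a section with larger $l$. In particular, $U$ is open.

Along a holomorphic section $C$ we have $TC\cong TM/V$, and the normal bundle is $V$. Varying the off-diagonal block of $J$ therefore changes the normal equation by an arbitrary $(0,1)$-form. So the universal moduli spaces are regular. By Sard–Smale, for a generic family over a compact oriented $d$-manifold, the sections in class $A-lF$ form an oriented manifold of dimension
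$$d+2(1-g-2l)=d-2n-4(l-k).$$
A family that is already generic on the boundary can be made generic without changing it there. If $d\le2n+1$, these manifolds are empty for $l>k$. The one for $l=k$ is then compact.

Taking $d=1$ shows that $U$ is path connected.

Given a map $S^{2n-1}\to U$, fill it by a generic $2n$-disc in $\mathcal J$ and count the sections in class $A-kF$ with signs. Suppose two such maps are homotopic in $U$. Their fillings and the homotopy form a $2n$-sphere in $\mathcal J$. This sphere bounds a generic ball, whose moduli space is a compact oriented cobordism between the two counted sets.

The count thus depends only on the homotopy class. It is additive under boundary connected sum of discs, so it defines a homomorphism $\pi_{2n-1}(U)\to\mathbb Z$. Filling $S$ by the unit ball of $W$ gives the value $1$, by Lemma 1. ∎

## 4. Proof of Theorem B

By Lemmas 1 and 2,
$$S\subset U_\lambda\quad(\lambda>k-1),\qquad\qquad W\subset U_\mu\quad(\mu>k).$$
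By (2), the subgroup $H_k\subset D$ acts on $S$ by scalar multiplication. Passing to homotopy quotients gives
$$f:\ \mathbb{CP}^{n-1}\simeq S_{hH_k}\longrightarrow(U_\lambda)_{hD}\simeq BG_\lambda .$$
Let $\eta:S\to\mathbb{CP}^{n-1}$ be the Hopf map, and define
$$\gamma=[f|_{\mathbb{CP}^1}]\in\pi_2BG_\lambda,\qquad w=[f\circ\eta]\in\pi_{2n-1}BG_\lambda.$$
Equivalently, $w$ is the image of $[S]$ under the fibre inclusion $U_\lambda\to(U_\lambda)_{hD}$.

**Step 1: $n!\,w\in S^{(n)}(\gamma)$.** Multiplication of binary linear forms defines a map
$$q:(\mathbb{CP}^1)^n\to\mathbb{CP}^n$$
of degree $n!$. It takes the fat wedge $T$ into the hyperplane $\mathbb{CP}^{n-1}$ of forms divisible by the base point. It takes each axis isomorphically onto a line.

The top cell of $\mathbb{CP}^n$ is attached by $\eta$. The relative Hurewicz theorem therefore gives $[q\circ a]=n!\,[\eta]$ in $\pi_{2n-1}\mathbb{CP}^{n-1}$. Now take $\phi=f\circ q|_T$ in the definition of $S^{(n)}(\gamma)$.

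**Step 2: the images in $G_\mu$.** For $\mu>k$, the sphere $S$ bounds the unit ball of $W\subset U_\mu$. So $w$ maps to zero. Moreover, the composite of $f$ with $BG_\lambda\to BG_\mu$ extends over
$$W_{hH_k}\simeq\{J_0\}_{hH_k}=BH_k,$$
where it classifies the action $H_k$. This identifies the image of $\gamma$.

**Step 3: $w$ has infinite order.** By (4), it suffices to show that the image of $[S]$ in $\pi_{2n-1}(U_{hD})$ has infinite order. Since $U$ is path connected, we may use $J_\times$ as base point in the exact sequence
$$\pi_{2n-1}(D)\longrightarrow\pi_{2n-1}(U)\longrightarrow\pi_{2n-1}(U_{hD}).$$
The first arrow is induced by $\psi\mapsto\psi_*J_\times$. By Lemma 3, it is enough to show that this arrow is rationally zero.

The group $\mathrm{Diff}_0(\Sigma)$ is homotopy equivalent to $SO(3)$, the torus, or a point, according as $g=0$, $g=1$, or $g\ge2$ [S, EE]. The identity component of $D$ is a split extension of $\mathrm{Diff}_0(\Sigma)$ by the identity component of $\mathrm{Map}(\Sigma,\mathrm{Diff}_0(S^2))$. Since $SO(3)$ is rationally a $K(\mathbb Q,3)$, for $r\ge 3$ we get
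$$\pi_r(D)\otimes\mathbb Q\cong\big(\pi_r\mathrm{Diff}_0(\Sigma)\otimes\mathbb Q\big)\oplus H^{3-r}(\Sigma;\mathbb Q).$$

If $n\ge3$, this vanishes for $r=2n-1$. If $n=2$, then $g=1$, and $\pi_3(D)\otimes\mathbb Q$ comes from the group $SO(3)$ rotating the factor $S^2$. That group fixes $J_\times$. In both cases the arrow is rationally zero.

**Step 4: $\gamma$ has infinite order.** For an $M$-bundle with structure group $D$, let $e$ be the Euler class of the tangent bundle along the spheres of the ruling. Integrating $e^3$ over $M$ defines a class $\kappa\in H^2(BD;\mathbb Q)$.

The bundle classified by $\gamma$ is $\mathbb P(L'\oplus\mathcal O)\to\Sigma\times\mathbb{CP}^1$, where $L'$ has bidegree $(-2k,\pm1)$. On it, $e^2=c_1(L')^2$, and $e$ has degree $2$ on each sphere. Hence
$$\kappa(\gamma)=2\int_{\Sigma\times\mathbb{CP}^1}c_1(L')^2=\mp8k\ne0 .$$
This completes the proof. ∎

## 5. Complements in genus zero

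Let $g=0$, $k\ge2$ and $k-1<\lambda\le k$, so that $n=2k-1$. In this section only, we use the additive result of Abreu–McDuff, which is also an input in [B1]:

> [AM] The group $G_\lambda$ is connected, and $\pi_*(G_\lambda)\otimes\mathbb Q$ has a basis in degrees $1,\ 3,\ 3,\ 4k-4$.

**Corollary C.**

*(a) The rational Samelson product $S^{(2k-1)}(\gamma)$ contains $0$ and $n!\,w$, and lies in $\mathbb Qw$. Thus it is $\{0,w\}$ when classes are taken up to nonzero multiples, as in [B1].*

*(b) With $\deg z=2$ and $\deg x=\deg y=4$,*
$$H^*(BG_\lambda;\mathbb Q)=\mathbb Q[x,y,z]\Big/\Big(z\prod_{i=1}^{k-1}(z^2+i^4x-i^2y)\Big).$$

Part (b) is due to [AGK]. It corrects the presentation of [AM], restated as [B1, Theorem 1.3], which omits the terms $z^2$. As in those papers, we find the factors by restricting to compact subgroups.

*Proof.* (a) The group $\pi_{4k-4}(G_\lambda)\otimes\mathbb Q$ is one-dimensional, so it equals $\mathbb Qw$. It remains to show that the product contains $0$.

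Since $\lambda>1$, the circle $H_1$ acts on $(M,\omega_\lambda)$. By the computation of Step 4, its class spans $\pi_1(G_\lambda)\otimes\mathbb Q$. Hence, rationally, $\gamma$ extends to a map from $\mathbb{CP}^\infty$. Composing with $q$ gives a map on all of $(S^2)^n$ that restricts to $\gamma$ on each axis. So $0$ lies in the product.

(b) The universal $M$-bundle over $BD$ is a sphere bundle over a sphere bundle $Y\to BD$. Let $h$ be the vertical Euler class of $Y$. The square of the vertical Euler class of an oriented $S^2$-bundle is pulled back from its base. By Leray–Hirsch, the equations
$$h^2=x,\qquad e^2=y+2zh$$
therefore define rational classes $x,y,z$ on $BD$, and hence on $BG_\lambda$.

For $0\le i\le k-1$, a two-torus acts on $\mathbb P\big((T\mathbb{CP}^1)^{-i}\oplus\mathcal O\big)$ by rotating the base and the fibres. It lies in $D$ and, by Lemma 2, fixes a point of $U_\lambda$. By (3), its classifying space maps to $BG_\lambda$.

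Let $s,t$ be the corresponding degree two generators of its cohomology. Then $h^2=s^2$ and $e^2=(t-ih)^2$, so
$$x\mapsto s^2,\qquad y\mapsto t^2+i^2s^2,\qquad z\mapsto-it.$$
The kernel of this substitution is generated by $R_0=z$ if $i=0$, and by $R_i=z^2+i^4x-i^2y$ if $i\ge1$. These polynomials are irreducible and pairwise coprime. So every relation among $x,y,z$ in $H^*(BG_\lambda;\mathbb Q)$ is divisible by $R=\prod_{i=0}^{k-1}R_i$, which has degree $4k-2\ge6$.

By the additive result, the minimal model of $BG_\lambda$ has generators in degrees $2,4,4$ and one generator $v$ in degree $4k-3$. The even generators are closed for degree reasons. We may take them to be $z,x,y$, since these satisfy no relation in degrees at most $4$. Then $dv=P(x,y,z)$ has degree $4k-2$.

If $P=0$, the rational Hurewicz map of $BG_\lambda$ is injective. This is impossible: $w$ has infinite order and factors through $\mathbb{CP}^{n-1}$, which has no odd homology. So $P\ne0$, and the cohomology ring is $\mathbb Q[x,y,z]/(P)$. Finally, $R$ divides $P$ and has the same degree, so $(P)=(R)$. ∎
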